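\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P_k}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\SSYT}{SSYT}
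\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{The Bernstein degree of unitary highest weight modules \\ via one-step branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the dual pairs $(\U(p,q),\U(k))$, $(\Mp(2n,\R),\OO(k))$, and $(\OO^*(2n),\Sp(k))$, Howe duality attaches a unitary highest weight module $L_{\la(\sigma)}$ to an irreducible representation $\sigma$ of the compact member.
Erickson and Hunziker showed that its Bernstein degree is $\#(\QQ_k(\sigma)\times\PP)$, for a set of tableaux $\QQ_k(\sigma)$ and a set of plane partitions $\PP$.
For $\Mp(2n,\R)$ with $n<k<2n-1$, they left the formula as a conjecture.
We give one short proof for all three pairs and all $k$, including the conjectural range.
Setting a single quadratic invariant equal to $1$ yields a recursion for the rank of $L_{\la(\sigma)}$ over the ring of invariants, and erasing the largest entries of a tableau yields the same recursion for $\#\QQ_k(\sigma)$.
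\end{abstract}

\subjclass[2020]{Primary 22E46; Secondary 05E10, 13A50}
\keywords{Bernstein degree, Howe duality, modules of covariants, branching rules, plane partitions}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein degree in the dual pair setting}

A nonzero finitely generated graded module $M$ over a polynomial ring with generators in degree $1$ has Hilbert series $Q(t)/(1-t)^d$, where $Q(1)\neq0$ and $d$ is the Krull dimension of $M$.
Its \emph{multiplicity} is $e(M)\coloneqq Q(1)$, and we put $e(0)\coloneqq0$.
If $L$ is a Harish-Chandra module for a real reductive group $G_\R$ with complexified Lie algebra $\g$, then a good filtration of $L$ produces such a module $\operatorname{gr}L$ over $S(\g)$.
The \emph{Bernstein degree} $\Deg L\coloneqq e(\operatorname{gr}L)$ does not depend on the filtration~\cite{Vogan}.

We consider the three dual pairs
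\begin{equation}\label{pairs}
(G_\R,H_\R(k))=(\U(p,q),\U(k)),\qquad(\Mp(2n,\R),\OO(k)),\qquad(\OO^*(2n),\Sp(k)),
\end{equation}
and write $r$ for the real rank of $G_\R$.
Lists of three alternatives always follow the order in~\eqref{pairs}.
Let $U_\sigma$, for $\sigma\in\widehat H(k)$, be the irreducible representations of $H_\R(k)$.
Howe duality pairs $U_\sigma$ with a unitary highest weight module $L_{\la(\sigma)}$, which is taken to be $0$ if $\sigma$ does not occur in the correspondence.

\subsection{The Erickson--Hunziker result}

For $k\le r$, Nishiyama, Ochiai, and Taniguchi~\cite{NOT} proved that $\Deg L_{\la(\sigma)}$ is $\dim U_\sigma$ times the degree of a determinantal variety.
Erickson and Hunziker~\cite[Thm.~6.2]{EH} extended this beyond $k=r$, with the two factors replaced by the sizes of a set $\QQ_k(\sigma)$ of tableaux and a set $\PP$ of plane partitions (Definitions~\ref{def:Q} and~\ref{def:P} below).

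For $\U(p,q)$ and $\OO^*(2n)$, their proof counts the top-dimensional summands in a Stanley decomposition of $L_{\la(\sigma)}$.
That decomposition is the main theorem of~\cite{EHStanley}, which in turn rests on Jackson's standard monomial theory~\cite{Jackson}.
For $\Mp(2n,\R)$, they use~\cite{NOT} when $k\le n$ and the freeness of $L_{\la(\sigma)}$ when $k\ge2n-1$.
The remaining values of $k$ form their conjecture~\cite[Conj.~6.3]{EH}.

\subsection{Main result}

We prove the theorem and the conjecture together.

\begin{theorem}\label{thm:main}
For each dual pair in~\eqref{pairs}, each positive integer $k$, and each $\sigma\in\widehat H(k)$,
\[
\Deg L_{\la(\sigma)}=\#\big(\QQ_k(\sigma)\times\PP\big).
\]
\end{theorem}

\subsection{Method of proof}

The module $L_{\la(\sigma)}$ is torsion-free over a classical ring of invariants $A$, so its Bernstein degree is its rank times $e(A)$.
The rank can be found without constructing any basis or decomposition of the module.
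It is unchanged when we set one quadratic invariant equal to $1$, and doing so replaces the compact group $H_\R(k)$ by $H_\R(k-1)$.
The rank therefore obeys the branching rule for these two groups (Lemma~\ref{lem:rank}).
Directly from its definition, so does $\#\QQ_k(\sigma)$ (Lemma~\ref{lem:Q}), and the two numbers agree by induction.
The equality $e(A)=\#\PP$ does not involve $\sigma$, and we obtain it from a short argument common to the three cases.

Besides Howe duality and basic invariant theory, we quote two classical results.
They are the one-step branching rules (Theorem~\ref{thm:branch}) and the monomial basis of a determinantal ring (Theorem~\ref{thm:basis}), the second of which is also an input to~\cite{EH}.
No result of~\cite{EH}, \cite{EHStanley}, \cite{Jackson}, or~\cite{NOT} is used.

\subsection{Related work}

The closest antecedent of our method is Yamashita's computation of the multiplicity in the associated cycle as the dimension of an isotropy representation~\cite{Yamashita}.
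For $\Mp(2n,\R)$ and $k\ge n$, this dimension is known to be $\dim U_\sigma^{\OO(k-n)}$; see also~\cite{LMT}.
Abe and Yamashita~\cite{AY} combine isotropy representations with orthogonal branching to decide which $\sigma$ occur.
The conjecture could also be deduced from this known formula and iterated branching, although we have not seen that recorded.
Our recursion avoids describing the isotropy representation at all.

Reducing the size of a determinantal ring by inverting one matrix entry is a standard device~\cite{BV}.
The idea that column conditions on tableaux record iterated branching is found in the work of Stembridge~\cite{Stembridge} and Proctor~\cite{Proctor}, whose tableaux are matched with $\QQ_k(\sigma)$ for $k\le r$ in~\cite{EH}.
Sliding boxes along diagonals, as we do in Section~\ref{sec:P}, is familiar from flagged tableaux and excited Young diagrams~\cite{KMY,IN}.

\section{Howe duality and branching}

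\subsection{Modules of covariants}

Let $H=H(k)$ be the complexification of $H_\R(k)$, and let $V$ be its defining representation.
In the orthogonal and symplectic cases, $\langle\,,\rangle$ denotes the invariant form on $V$.
The table below specifies an $H$-module $W$, whose points are tuples of covectors $\xi_i$ and vectors $v_j$, together with invariant functions $f_{ij}$ on $W$.
For a partition $\sigma$, we write $\ell(\sigma)$ for its length and $\sigma'_j$ for the length of its $j$th column.
The empty partition is $0$.
A \emph{shape} is a partition, or a pair $(\sigma^+,\sigma^-)$ of partitions in the $\U(p,q)$ case.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
G_\R & H(k) & W & f_{ij} & \nu(\sigma) & r\\ \hline
\U(p,q) & \GL_k & (V^*)^p\oplus V^q & \xi_i(v_j) & \ell(\sigma^+)+\ell(\sigma^-) & \min\{p,q\}\\
\Mp(2n,\R) & \OO_k & V^n & \langle v_i,v_j\rangle & \sigma'_1+\sigma'_2 & n\\
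\OO^*(2n) & \Sp_{2k} & V^n & \langle v_i,v_j\rangle & \ell(\sigma) & \lfloor n/2\rfloor\\ \hline
\end{array}
\]
We use the standard labeling $\widehat H(k)=\{\text{shapes }\sigma:\nu(\sigma)\le k\}$, which for $\OO_k$ is Weyl's.
For $\GL_k$, the highest weight of $U_\sigma$ has $i$th coordinate $\sigma^+_i-\sigma^-_{k+1-i}$.

Writing $\Mor_H$ for the space of $H$-equivariant regular maps, put
\[
A\coloneqq\C[W]^H,\qquad M_\sigma\coloneqq\Mor_H(W,U_\sigma)=(\C[W]\otimes U_\sigma)^H.
\]
The domain $A$ is generated by the $f_{ij}$, and $M_\sigma$ is a finitely generated $A$-module.
It is torsion-free because $\C[W]$ is a domain.
We denote its rank by
\[
m_k(\sigma)\coloneqq\dim_{\Frac A}(\Frac A\otimes_A M_\sigma).
\]
Since $-1\in H$ acts on $U_\sigma$ by a sign, the polynomial degrees $d$ occurring in $M_\sigma$ all have the same parity.
We grade $A$ and $M_\sigma$ by $\lfloor d/2\rfloor$, so that $M_\sigma$ is a graded $A$-module and each $f_{ij}$ has degree $1$.

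\begin{theorem}[Howe duality \cite{Howe,KV}]\label{thm:Howe}
The Lie algebra $\g=\p^-\oplus\kk\oplus\p^+$ acts on $\C[W]$ by $H$-invariant operators.
The summand $\p^-$ acts as multiplication by the span of the $f_{ij}$, while $\kk$ preserves polynomial degree and $\p^+$ lowers it by $2$.
Each nonzero $M_\sigma$ is thereby a simple unitary highest weight module $L_{\la(\sigma)}$, where $\la(\sigma)$ is, respectively,
\begin{gather*}
(-k-\sigma^-_p,\dots,-k-\sigma^-_1\mid\sigma^+_1,\dots,\sigma^+_q),\\
(-\tfrac k2-\sigma_n,\dots,-\tfrac k2-\sigma_1),\qquad(-k-\sigma_n,\dots,-k-\sigma_1).
\end{gather*}
\end{theorem}

\begin{lemma}\label{lem:Deg}
We have $\Deg L_{\la(\sigma)}=m_k(\sigma)\,e(A)$.
\end{lemma}

\begin{proof}
Filter $M_\sigma$ by degree.
The associated graded module is $M_\sigma$ itself, with $\kk\oplus\p^+$ acting by zero and $S(\p^-)$ acting through its quotient $A$.
The filtration is therefore good, and $\Deg L_{\la(\sigma)}=e(M_\sigma)$.

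If $m_k(\sigma)=0$, then $M_\sigma=0$ because it is torsion-free.
Otherwise, choose $m_k(\sigma)$ homogeneous elements that form a basis over $\Frac A$.
They generate a free submodule with torsion quotient.
This quotient has smaller Krull dimension than $A$, so $e(M_\sigma)=m_k(\sigma)\,e(A)$.
\end{proof}

\subsection{One-step branching}

For partitions, write $\tau\prec\sigma$ if $\sigma_1\ge\tau_1\ge\sigma_2\ge\tau_2\ge\cdots$, that is, if $\sigma/\tau$ is a horizontal strip.
With $[\,\cdot\,]$ equal to $1$ for a true statement and $0$ for a false one, define
\[
b(\sigma,\tau)\coloneqq
\begin{cases}
[\tau^+\prec\sigma^+\text{ and }\tau^-\prec\sigma^-] & \text{for }\GL_k,\\
[\tau\prec\sigma] & \text{for }\OO_k,\\
\#\{\mu:\tau\prec\mu\prec\sigma\} & \text{for }\Sp_{2k}.
\end{cases}
\]

\begin{theorem}[Classical branching rules]\label{thm:branch}
For $k\ge1$ and $\sigma\in\widehat H(k)$,
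\[
U_\sigma|_{H(k-1)}\cong\bigoplus_{\tau\in\widehat H(k-1)}U_\tau^{\oplus b(\sigma,\tau)}.
\]
\end{theorem}

See~\cite[Thm.~8.1.1]{GW} for $\GL_k$, \cite[Fact~2.12]{KS} for $\OO_k$, and~\cite{Zhelobenko} or~\cite[Thm.~8.1.5]{GW} for $\Sp_{2k}$.
For $\GL_k$, we have written the usual interlacing of highest weights separately on their positive and negative parts.
The group $H(0)$ is trivial.

\begin{dfn}\label{def:reduced}
Suppose $k\ge1$ and $r\ge1$.
The \emph{reduced setting} has $k-1$ in place of $k$ and, respectively,
\[
(p-1,q-1)\text{ in place of }(p,q),\qquad n-1\text{ in place of }n,\qquad n-2\text{ in place of }n.
\]
We mark its objects with the symbol $\flat$.
Thus $H^\flat=H(k-1)$ and $r^\flat=r-1$.
\end{dfn}

For the induction, we allow $k,p,q,n$ to be $0$ in the definitions of $A$, $M_\sigma$, $m_k(\sigma)$, and $\QQ_k(\sigma)$.

\section{The tableaux \texorpdfstring{$\QQ_k(\sigma)$}{Q}}

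Let $\SSYT(\mu,n)$ be the set of semistandard tableaux of shape $\mu$ with entries in $\{1,\dots,n\}$.
Put $\TT(\sigma)\coloneqq\SSYT(\sigma,n)$, except that for $\U(p,q)$ the set $\TT(\sigma)$ consists of the pairs $T=(T^+,T^-)$ in $\SSYT(\sigma^+,q)\times\SSYT(\sigma^-,p)$.

\begin{dfn}[{\cite[Def.~3.1]{EH}}]\label{def:Q}
For $T\in\TT(\sigma)$, let $\alpha_i(T)$ count the following boxes:
\begin{itemize}
\item for $\U(p,q)$, those in the first column of $T^+$ with entry $<q-k+i$, together with those in the first column of $T^-$ with entry $<p-k+i$;
\item for $\Mp(2n,\R)$, those in the first two columns with entry $<n-k+i$;
\item for $\OO^*(2n)$, those in the first column with entry $<n-1-2k+2i$.
\end{itemize}
For $\sigma\in\widehat H(k)$, set
\[
\QQ_k(\sigma)\coloneqq\big\{T\in\TT(\sigma):\alpha_i(T)<i\text{ whenever }\max\{0,k-r\}<i\le k\big\}.
\]
\end{dfn}

\begin{lemma}\label{lem:Q}
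If $k\ge1$ and $r\ge1$, then
\[
\#\QQ_k(\sigma)=\sum_{\tau\in\widehat H(k-1)}b(\sigma,\tau)\,\#\QQ^\flat_{k-1}(\tau).
\]
\end{lemma}

\begin{proof}
Given $T\in\TT(\sigma)$, erase the entries that are too large for the reduced setting.
These are, respectively, the $q$'s in $T^+$ and the $p$'s in $T^-$; the $n$'s; and the $n$'s and $(n-1)$'s.
What remains is an element $T^\flat\in\TT^\flat(\tau)$ for some shape $\tau$.
To recover $T$, one adds a horizontal strip for each erased value.
Hence each element of $\TT^\flat(\tau)$ comes from exactly $b(\sigma,\tau)$ elements of $\TT(\sigma)$.

By definition $\alpha_k(T)=\nu(\tau)$, so the condition $\alpha_k(T)<k$ says that $\tau\in\widehat H(k-1)$.
For $i<k$ we have $\alpha_i(T)=\alpha^\flat_i(T^\flat)$, since reduction preserves the bounds on the entries in Definition~\ref{def:Q}.
It also preserves $k-r$.
The remaining conditions on $T$ therefore say exactly that $T^\flat\in\QQ^\flat_{k-1}(\tau)$.
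\end{proof}

\begin{example}\label{ex}
Take $\Mp(6,\R)$ with $k=4$ and $\sigma=(2,2)$, so that $n<k<2n-1$.
Of the six tableaux in $\SSYT(\sigma,3)$, only $\begin{smallmatrix}1&1\\2&2\end{smallmatrix}$ is excluded.
The other five are
\[
\begin{matrix}1&1\\2&3\end{matrix}\;,\qquad
\begin{matrix}1&2\\2&3\end{matrix}\;,\qquad
\begin{matrix}1&1\\3&3\end{matrix}\;,\qquad
\begin{matrix}1&2\\3&3\end{matrix}\;,\qquad
\begin{matrix}2&2\\3&3\end{matrix}\;.
\]
Erasing the $3$'s leaves the shapes $(2,1)$ and $(2)$, in agreement with $U_{(2,2)}|_{\OO_3}\cong U_{(2,1)}\oplus U_{(2)}$.
\end{example}

\section{The plane partitions \texorpdfstring{$\PP$}{P}}\label{sec:P}

\subsection{Diagrams and coordinates}

\begin{dfn}[{\cite[Def.~4.1]{EH}}]\label{def:P}
Let $D_k$ be, respectively, the $(p-k)\times(q-k)$ rectangle; the left-justified diagram with rows of lengths $n-k,\dots,2,1$ from the top; or the right-justified diagram with rows of lengths $n-2k-1,\dots,2,1$ from the top.
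It is empty if $k\ge r$.
The set $\PP$ consists of the fillings of $D_k$ by integers in $\{0,\dots,k\}$ that weakly increase rightward in rows and upward in columns.
\end{dfn}

Use (row, column) coordinates on $\Z^2$, and write $x\le y$ if $y$ is weakly north and weakly east of $x$.
Let $\delta\coloneqq(-1,1)$ be the northeast step, and call the sets $x+\Z\delta$ \emph{antidiagonals}.
We index the generators of $A$ by a set $B\subset\Z^2$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
G_\R & (i,j)\in B & z_{(i,j)} & (i,j)\in B\cap(B-k\delta)\\ \hline
\U(p,q) & 1\le i\le p,\ 1\le j\le q & f_{ij} & k<i\le p,\ 1\le j\le q-k\\
\Mp(2n,\R) & i,j\ge1,\ i+j\le n+1 & f_{i,n+1-j} & i>k,\ j\ge1,\ i+j\le n+1\\
\OO^*(2n) & 1\le i<j\le n & f_{ij} & k<i<j\le n-k\\ \hline
\end{array}
\]
The last column lets us identify $D_k$ with $\{x\in B:x+k\delta\in B\}$.
If $x\le y$ in $D_k$, then the box in the column of $x$ and the row of $y$ is also in $D_k$.
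Thus $\PP$ is the set of order-preserving maps $D_k\to\{0,\dots,k\}$.

The set $B$ is cut out by bounds on $i$, $j$, $j-i$, and $i+j$, and the first three of these are monotone for $\le$.
Consequently:
\begin{equation}\label{convex}
\text{if $y\le x\le y'$ with $y,y'\in B$, and the antidiagonal of $x$ meets $B$, then $x\in B$.}
\end{equation}

\subsection{The multiplicity of the ring of invariants}

A \emph{strict chain} is a sequence of points $y_0,y_1,\dots$ with $y_a+\delta\le y_{a+1}$ for each $a$.
The \emph{width} of $F\subseteq B$ is the largest number of points in a strict chain contained in $F$.

\begin{theorem}[\cite{Sturmfels,Conca,HT}]\label{thm:basis}
The monomials in the $z_x$, $x\in B$, whose support has width at most $k$ form a basis of $A$.
\end{theorem}

In the sources this is a statement about Gr\"obner bases.
By the fundamental theorems of invariant theory, $A$ is defined by the $(k+1)$-minors of a generic or symmetric matrix, or by the $(2k+2)$-Pfaffians of a skew-symmetric matrix.
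These form Gr\"obner bases, by Sturmfels, Conca, and Herzog--Trung, respectively.
The initial ideal is generated by the products along strict chains of $k+1$ points in $B$.

\begin{prop}\label{prop:P}
We have $e(A)=\#\PP$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:basis}, the Hilbert series of $A$ is $\sum_F\big(t/(1-t)\big)^{\#F}$, summed over the sets $F\subseteq B$ of width at most $k$.
Hence $e(A)$ is the number of such sets of maximum size.

For $P\in\PP$, put
\[
Z(P)\coloneqq\{x+P(x)\delta:x\in D_k\},
\]
which lies in $B$ by~\eqref{convex}.
The map $x\mapsto x+P(x)\delta$ is strictly increasing along each antidiagonal.
Therefore $\#Z(P)=\#D_k$, and $Z(P)$ determines $P$.
We claim that
\[
F\subseteq B\text{ has width at most }k\quad\Longleftrightarrow\quad F\cap Z(P)=\varnothing\text{ for some }P\in\PP.
\]
Granting this, the sets of maximum size are the complements $B\setminus Z(P)$, and the proposition follows.

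($\Leftarrow$) We show that $Z(P)$ meets every strict chain $y_0,\dots,y_k$ in $B$.
The points $x_a\coloneqq y_a-a\delta$ satisfy $y_0=x_0\le\dots\le x_k=y_k-k\delta$.
By~\eqref{convex}, both $x_a$ and $x_a+k\delta$ lie in $B$, so $x_a\in D_k$.
Now $a\mapsto P(x_a)$ is a weakly increasing map from $\{0,\dots,k\}$ to itself, and so it has a fixed point $a$.
Then $y_a=x_a+P(x_a)\delta\in Z(P)$.

($\Rightarrow$) For $y\in\Z^2$, let $w(y)$ be the width of $\{y'\in F:y'\le y\}$.
For $x\in D_k$, define
\[
P(x)\coloneqq\min\{a\ge0:w(x+a\delta)\le a\}.
\]
Since $w$ is order-preserving and bounded by $k$, so is $P$.
Let $a=P(x)$ and $y=x+a\delta$.
We have $w(y-\delta)\ge a$, trivially if $a=0$ and by minimality otherwise.
If $y$ were in $F$, then appending it to a chain would give $w(y)\ge a+1$, contrary to the choice of $a$.
Thus $F\cap Z(P)=\varnothing$.
\end{proof}

\section{Ranks of unitary highest weight modules}

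\begin{lemma}\label{lem:rank}
If $k\ge1$ and $r\ge1$, then
\[
m_k(\sigma)=\sum_{\tau\in\widehat H(k-1)}b(\sigma,\tau)\,m^\flat_{k-1}(\tau).
\]
\end{lemma}

\begin{proof}
Let $f$ be the invariant $f_{pq}$, $f_{nn}$, or $f_{n-1,n}$, respectively.
Write $W=W_0\oplus Y$, where $W_0$ consists of the components on which $f$ depends, namely $(\xi_p,v_q)$, $v_n$, or $(v_{n-1},v_n)$.
Let $X\coloneqq\{x\in W_0:f(x)=1\}$.

Each $x\in X$ determines a splitting $V=V_0\oplus V^\flat$.
Here $V_0$ is spanned by the vectors of $V$ among the components of $x$, and $V^\flat$ is $\ker\xi_p$ in the first case and $V_0^\perp$ in the other two.
Comparing the splittings at two points shows that $H$ is transitive on $X$.
Fix $x\in X$.
Its stabilizer is $H^\flat=H(k-1)$, acting trivially on $V_0$ and by the defining representation on $V^\flat$.
Hence
\[
X\cong H/H^\flat,\qquad Y\cong E\oplus W^\flat\quad\text{as $H^\flat$-modules},
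\]
where $H^\flat$ acts trivially on $E$.
We obtain isomorphisms
\begin{equation}\label{slice}
\begin{split}
M_\sigma/(f-1)M_\sigma&\cong\Mor_H(X\times Y,U_\sigma)\\
&\cong\Mor_{H^\flat}(Y,U_\sigma)\\
&\cong\C[E]\otimes\bigoplus_{\tau\in\widehat H(k-1)}(M^\flat_\tau)^{\oplus b(\sigma,\tau)}.
\end{split}
\end{equation}
For the first, Euler's identity shows that $df$ vanishes nowhere on $X$, so $\C[X\times Y]=\C[W]/(f-1)$; moreover, taking $H$-invariants is exact.
The second is restriction to $\{x\}\times Y$.
Its inverse sends $\psi$ to the map $(hx,y)\mapsto h\psi(h^{-1}y)$, which is well defined and regular because $X\cong H/H^\flat$.
The third is Theorem~\ref{thm:branch}.

For the trivial representation, \eqref{slice} is an isomorphism of domains $A/(f-1)A\cong\C[E]\otimes A^\flat$.
Restriction of functions respects products, so~\eqref{slice} is compatible with the module structures.
The rank of $M_\sigma/(f-1)M_\sigma$ over $A/(f-1)A$ is therefore $\sum_\tau b(\sigma,\tau)\,m^\flat_{k-1}(\tau)$.

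It remains to see that this rank is $m_k(\sigma)$.
Let $N$ be a graded $A$-module, and let $N_{(f)}$ be the degree $0$ part of $N[f^{-1}]$.
Since $f$ has degree $1$,
\[
N[f^{-1}]=N_{(f)}\otimes\C[f,f^{-1}],\qquad\text{and hence}\qquad N/(f-1)N\cong N_{(f)}.
\]
Apply this to $N=A$ and $N=M_\sigma$.
Neither localizing nor adjoining a Laurent variable changes the rank, so the proof is complete.
\end{proof}

\begin{lemma}\label{lem:base}
If $k=0$ or $r=0$, then $m_k(\sigma)=\#\QQ_k(\sigma)$.
\end{lemma}

\begin{proof}
In these cases $A=\C$, and Definition~\ref{def:Q} imposes no conditions.
We must therefore show that $\dim M_\sigma=\#\TT(\sigma)$.
If $k=0$, then $\sigma$ is empty and both numbers are $1$.

Let $k\ge1$ and $r=0$.
Since $M_\sigma=\bigoplus_d\Hom_H(S^dW,U_\sigma)$, its dimension is the multiplicity of $U_\sigma$ in the symmetric algebra $S(W)$.
For $\GL_k$ with $p=0$, Cauchy's formula
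\[
S(V^q)\cong\bigoplus_{\ell(\mu)\le k}U_{(\mu,0)}^{\oplus\#\SSYT(\mu,q)}
\]
gives the claim, and the case $q=0$ is dual.
For $\OO_k$ or $\Sp_{2k}$ with $n=0$, both numbers equal $[\sigma=0]$.
The only other case is $\Sp_{2k}$ with $n=1$.
There $S^dW=U_{(d)}$, so both numbers equal $[\ell(\sigma)\le1]$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:Q} and~\ref{lem:rank}, the numbers $\#\QQ_k(\sigma)$ and $m_k(\sigma)$ satisfy the same recursion, which lowers $\min\{k,r\}$ by $1$.
By Lemma~\ref{lem:base}, they agree when $\min\{k,r\}=0$.
Hence they always agree.
Lemma~\ref{lem:Deg} and Proposition~\ref{prop:P} now give
\[
\Deg L_{\la(\sigma)}=m_k(\sigma)\,e(A)=\#\QQ_k(\sigma)\cdot\#\PP.\qedhere
\]
\end{proof}

\section{Observations}

The earlier formulas mentioned in the introduction follow from the same recursion.
By Theorem~\ref{thm:branch}, the number $\dim U_\sigma$ satisfies the recursion of Lemma~\ref{lem:rank}.
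If $k\le r$, then repeated reduction ends at $k=0$, and so $m_k(\sigma)=\dim U_\sigma$.
This is the degree formula of~\cite{NOT}.
For $\Mp(2n,\R)$ with $k\ge n$, reduction ends at $n=0$ with the group $\OO_{k-n}$, and the same reasoning gives $m_k(\sigma)=\dim U_\sigma^{\OO_{k-n}}$.

Our argument determines only the leading term of the Hilbert series at $t=1$.
It does not produce a Stanley decomposition of $L_{\la(\sigma)}$, which for $\Mp(2n,\R)$ is the route to the conjecture proposed in~\cite[\S7]{EH}.
Theorem~\ref{thm:main} does show that any such decomposition has exactly $\#(\QQ_k(\sigma)\times\PP)$ summands of top dimension.

\begin{thebibliography}{99}

\bibitem{AY} N.~Abe and H.~Yamashita, \emph{A note on Howe duality correspondence and isotropy representations for unitary lowest weight modules of $\mathrm{Mp}(n,\R)$}, J. Lie Theory \textbf{19} (2009), 671--683.

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math., vol.~1327, Springer, 1988.

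\bibitem{Conca} A.~Conca, \emph{Gr\"obner bases of ideals of minors of a symmetric matrix}, J. Algebra \textbf{166} (1994), 406--421.

\bibitem{EH} W.~Q. Erickson and M.~Hunziker, \emph{A combinatorial interpretation of the Bernstein degree of unitary highest weight modules}, arXiv:2405.18766.

\bibitem{EHStanley} W.~Q. Erickson and M.~Hunziker, \emph{Stanley decompositions of modules of covariants}, arXiv:2312.16749.

\bibitem{GW} R.~Goodman and N.~Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math., vol.~255, Springer, 2009.

\bibitem{HT} J.~Herzog and N.~V. Trung, \emph{Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals}, Adv. Math. \textbf{96} (1992), 1--37.

\bibitem{Howe} R.~Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. \textbf{313} (1989), 539--570.

\bibitem{IN} T.~Ikeda and H.~Naruse, \emph{Excited Young diagrams and equivariant Schubert calculus}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5193--5221.

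\bibitem{Jackson} S.~Jackson, \emph{Standard monomial theory for reductive dual pairs}, Ph.D. thesis, Yale University, 2003.

\bibitem{KV} M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem{KMY} A.~Knutson, E.~Miller, and A.~Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630} (2009), 1--31.

\bibitem{KS} T.~Kobayashi and B.~Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups II}, Lecture Notes in Math., vol.~2234, Springer, 2018; arXiv:1801.00158.

\bibitem{LMT} H.~Y. Loke, J.-J. Ma, and U-L. Tang, \emph{Associated cycles of local theta lifts of unitary characters and unitary lowest weight modules}, arXiv:1207.6451.

\bibitem{NOT} K.~Nishiyama, H.~Ochiai, and K.~Taniguchi, \emph{Bernstein degree and associated cycles of Harish-Chandra modules---Hermitian symmetric case}, Ast\'erisque \textbf{273} (2001), 13--80.

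\bibitem{Proctor} R.~Proctor, \emph{Young tableaux, Gelfand patterns, and branching rules for classical groups}, J. Algebra \textbf{164} (1994), 299--360.

\bibitem{Stembridge} J.~Stembridge, \emph{Rational tableaux and the tensor algebra of $\mathfrak{gl}_n$}, J. Combin. Theory Ser. A \textbf{46} (1987), 79--120.

\bibitem{Sturmfels} B.~Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. \textbf{205} (1990), 137--144.

\bibitem{Vogan} D.~Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. \textbf{48} (1978), 75--98.

\bibitem{Yamashita} H.~Yamashita, \emph{Cayley transform and generalized Whittaker models for irreducible highest weight modules}, Ast\'erisque \textbf{273} (2001), 81--137.

\bibitem{Zhelobenko} D.~P. Zhelobenko, \emph{The classical groups. Spectral analysis of their finite-dimensional representations}, Russian Math. Surveys \textbf{17} (1962), no.~1, 1--94.

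\end{thebibliography}

\end{document}
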